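# A remark on the length of $II_1$ factors with property $\Gamma$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisier proved that a $II_1$ factor with property $\Gamma$ has length at most 5, and Christensen lowered the bound to 3 by passing through the similarity degree. We give a short direct proof of the bound 3. It rests on one explicit matrix identity and uses no homomorphisms or completely bounded maps. A further short argument shows that the constant in the factorization can be taken arbitrarily close to 1.

&nbsp;

Let $A$ be a unital $C^*$-algebra. Given $x\in M_n(A)$ and $d\ge1$, consider all factorizations

$$x=\alpha_0D_1\alpha_1\cdots D_d\alpha_d ,$$

where the $\alpha_i$ are scalar matrices of compatible sizes and the $D_i$ are diagonal matrices over $A$, of a common arbitrary size $N$. Write $\|x\|_{(d)}$ for the infimum of $\prod\|\alpha_i\|\prod\|D_i\|$. The *length* $\ell(A)$ is the least $d$ such that $\|x\|_{(d)}\le K\|x\|$, with $K$ independent of $n$ and $x$. Pisier [P1] showed that it equals the *similarity degree*, the least exponent $d$ for which an estimate $\|u\|_{cb}\le C\|u\|^d$ holds for all bounded unital homomorphisms $u\colon A\to B(H)$.

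A $II_1$ factor $(M,\tau)$ has *property $\Gamma$* if each finite subset of $M$ commutes, up to an arbitrarily small error in the norm $\|a\|_2=\tau(a^*a)^{1/2}$, with some unitary of trace zero. We will prove the following.

**Theorem 1.** *Let $M$ be a $II_1$ factor with property $\Gamma$. Then for all $n$ and all $x\in M_n(M)$,*

$$\|x\|_{(3)}\le3\|x\|.$$

*In particular $\ell(M)\le3$.*

The first bound on $\ell(M)$ was 44 and comes from Christensen [C1]. The main theorem of [P2] (Theorem 13 there) is $\ell(M)\le5$, obtained by composing two factorizations. Christensen [C2] then proved $\ell(M)=3$. His proof takes as input that bounded homomorphisms of $M$ are similar to $*$-homomorphisms (from [C1] or [P2]), estimates the similarity, and returns to the length through [P1]. Hadwin, Qian and Shen [HQS] extended the result to non-factors. Kadison's similarity problem has recently been solved in general [O], by a much longer argument involving free products and ultrapowers. None of these theorems is used in our proof.

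**Remark 2.** The function $\|\cdot\|_{(3)}$ is subadditive. Indeed, take factorizations of $x'$ and $x''$ whose products of norms are $t'$ and $t''$. Rescale them so that the two outer factors have norm $\sqrt{t'}$ (respectively $\sqrt{t''}$) and the others are contractions. Place the two matrices $\alpha_0$ side by side, stack the two matrices $\alpha_3$, and take direct sums of the remaining factors. This factorizes $x'+x''$ with a product of norms at most $t'+t''$. A matrix with a single non-zero entry has an obvious factorization with $N=1$, so

$$\|x\|\le\|x\|_{(3)}\le\sum_{i,j}\|x_{ij}\|.\tag{1}$$

&nbsp;

By an *$n$-partition* of $A$ we mean a family $P=(p_1,\dots,p_n)$ of mutually orthogonal, Murray–von Neumann equivalent projections with sum $1$. Elements of $A$ multiply matrices entrywise, and for $x\in M_n(A)$ we put

$$E_P(x)=\sum_{m=1}^n p_m\,x\,p_m .$$

Clearly $\|E_P(x)\|\le\|x\|$. The next lemma is the point of this note.

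**Lemma 3.** *Let $P$ be an $n$-partition of a unital $C^*$-algebra $A$, and let $x\in M_n(A)$. Then*

$$E_P(x)=\alpha\,D\,W\,\Delta\,W^*D^*\alpha^*,\tag{2}$$

*where $\alpha$ is a scalar coisometry, $W$ is a scalar unitary, and $D,\Delta\in M_{n^2}(A)$ are diagonal, with $D$ unitary and $\|\Delta\|\le\|x\|$. Hence $\|E_P(x)\|_{(3)}\le\|x\|$.*

**Proof.** All indices run from $1$ to $n$, and $\omega$ is a primitive $n$-th root of unity. Put $v=\sum_m\omega^mp_m$. Since the $p_m$ are equivalent, there is a unitary $s\in A$ with $sp_ms^*=p_{m+1}$, indices being taken modulo $n$. Then

$$\frac1n\sum_a\omega^{-am}v^a=p_m,\qquad p_m\,s^{i-j}\,p_m=\delta_{ij}\,p_m .\tag{3}$$

Define an $n\times n^2$ coisometry $\alpha$, a diagonal unitary $D$, and a tensor product $W$ of two Fourier unitaries by

$$\alpha_{i,(j,a)}=\frac{\delta_{ij}}{\sqrt n},\qquad D_{(j,a)}=v^as^j,\qquad W_{(j,a),(k,m)}=\frac{\omega^{jk-am}}{n}.$$

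By the first formula in (3), column $(k,m)$ of $\alpha DW$ is $n^{-1/2}b_{km}$, where

$$b_{km}=\big(\omega^{ik}\,p_m\,s^i\big)_{i\le n}\in M_{n,1}(A).$$

By the second, $b_{km}b_{km}^*=p_mI_n$, so $\|b_{km}\|\le1$. Let $\Delta_{(k,m)}=b_{km}^*\,x\,b_{km}\in A$. Then $\|\Delta\|\le\|x\|$, and the right side of (2) equals

$$\frac1n\sum_{k,m}b_{km}b_{km}^*\;x\;b_{km}b_{km}^*=\sum_mp_m\,x\,p_m .\qquad\blacksquare$$

As in [P2] and [C2], property $\Gamma$ enters through Dixmier's classical characterization ([D, Proposition 1.10]; see [HQS, §3] for a version with no separability assumption): *if $M$ has property $\Gamma$, then for any $n$, any finite set $F\subset M$ and any $\delta>0$, there is an $n$-partition $P$ with $\|ap_m-p_ma\|_2<\delta$ for all $a\in F$ and all $m$.* Since $a-\sum_mp_map_m=\sum_m(ap_m-p_ma)p_m$, it follows that for every $x\in M_n(M)$,

$$\inf_P\ \max_{i,j}\ \big\|\big(x-E_P(x)\big)_{ij}\big\|_2=0 .\tag{4}$$

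**Proof of Theorem 1.** Let $\|x\|\le1$ and $\varepsilon>0$. By (4), choose $P$ so that, with $z=x-E_P(x)$, the positive element

$$h=\sum_{i,j}\big(z_{ij}^*z_{ij}+z_{ij}z_{ij}^*\big)$$

satisfies $\tau(h)\le\varepsilon^2/n$. Let $q$ be the spectral projection of $h$ for $(\varepsilon^2,\infty)$. Since $(1-q)h(1-q)\le\varepsilon^2$, all entries of $z(1-q)$ and of $(1-q)z$ have norm at most $\varepsilon$. Therefore those of

$$r=z-qzq=z(1-q)+(1-q)zq$$

have norm at most $2\varepsilon$. Since $\tau(q)\le\tau(h)/\varepsilon^2\le1/n$, there is an $n$-partition $Q$ whose first projection majorizes $q$. Then $E_Q(qzq)=qzq$, so

$$x=E_P(x)+E_Q(qzq)+r.\tag{5}$$

As $\|z\|\le2$, Lemma 3 and Remark 2 give $\|x\|_{(3)}\le1+2+2n^2\varepsilon$. Let $\varepsilon\to0$. $\blacksquare$

**Remark 4.** The approximation of $x$ by $E_P(x)$, the spectral truncation of the error, and the use of Fourier matrices are ideas from [P2] (Theorem 13 and Lemmas 11, 5 and 14). Columns $b$ with $bb^*=p_mI_n$, built from matrix units, appear in the proof of [C2, Theorem 2.3].

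What we add is the identity (2). In [P2], each corner $p_mxp_m$ costs three diagonal factors, and summing the corners costs two more. Our columns $b_{km}$ involve the same shift $s$ for every $m$, so all of them are produced by the single diagonal matrix $D$. The second factorization thus disappears, and the one formula (2) treats both the main term and the error term. The exponent 3 is optimal by [P2, Remark 12].

&nbsp;

The proof of the theorem is now complete, and we end with two complements. The first recovers the improvement, due to [HQS], of Corollary 17 and Proposition 21 of [P2].

**Corollary 5.** *Let $A$ be a $II_1$ factor with property $\Gamma$, or the CAR algebra $M_2^{\otimes\mathbb N}$. Then $\ell(\ell_\infty(I,A))\le3$ for every set $I$.*

**Proof.** A family of $n$-partitions of $A$ indexed by $I$ is an $n$-partition of $\ell_\infty(I,A)$. Let $x=(x_t)_{t\in I}$ be in the unit ball of $M_n(\ell_\infty(I,A))$.

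In the first case, apply (5) to each $x_t$ with the same $\varepsilon$. This gives (5) for $x$, with the same bounds.

In the second case, we may assume $n=2^k$ after bordering $x$ with zeros. Each $x_t$ is within $\varepsilon$ of a matrix whose entries involve only finitely many tensor factors. The minimal diagonal projections of $k$ other tensor factors form an $n$-partition $P_t$ with $\|x_t-E_{P_t}(x_t)\|\le2\varepsilon$. Lemma 3 and Remark 2 give $\|x\|_{(3)}\le1+2n^2\varepsilon$. $\blacksquare$

The second complement removes the constant 3 from Theorem 1. It uses two standard facts [T, Theorems III.2.14 and III.3.8]. Every bounded functional on $M$ is the sum of a normal one and a linear combination of positive singular ones. If $\psi$ is positive and singular, then every non-zero projection majorizes a non-zero projection annihilated by $\psi$.

**Proposition 6.** *Let $M$ be a $II_1$ factor with property $\Gamma$. Every $x\in M_n(M)$ lies in the norm-closed convex hull of the matrices $E_Q(x)$, where $Q$ runs over the $n$-partitions of $M$. Consequently $\|x\|_{(3)}=\|x\|$.*

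**Proof.** The second assertion follows from the first by Lemma 3 and Remark 2. For the first, by Hahn–Banach it suffices to show that for each $f\in M_n(M)^*$, the number $f(x)$ is a limit of numbers $f(E_Q(x))$.

Write $f=f_0+f_1$, where $f_0$ is normal and $f_1(y)$ is a finite linear combination of terms $\psi_l(y_{ij})$, with the $\psi_l$ positive and singular. Put $\psi=\sum_l\psi_l$ and let $0<\delta<1/n$. A maximal orthogonal family of projections annihilated by $\psi$ has sum $1$. Taking the complement of a large finite subsum, we obtain a projection $e$ with $\tau(e)<\delta$ and $\psi(1-e)=0$. By Cauchy–Schwarz, $f_1(y)=f_1(eye)$ for all $y$.

By (4), choose $P$ so that all entries of $x-E_P(x)$ have $2$-norm less than $\delta$. Choose a projection $e'\le p_1$ with $\tau(e')=\tau(e)$. The projections $e'$ and $e$ are unitarily conjugate in the finite factor obtained by cutting $M$ down by $e\vee e'$. Hence there is a unitary $w\in M$, equal to $1$ on the complement of $e\vee e'$, with $we'w^*=e$. In particular $\|w-1\|_2\le2\sqrt{2\delta}$.

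Let $Q=(wp_mw^*)_m$. Its first projection majorizes $e$, so $eE_Q(x)e=exe$, and therefore $f_1(E_Q(x))=f_1(x)$. The entries of $E_Q(x)-E_P(x)$ have $2$-norm at most $4n\|x\|\,\|w-1\|_2$. Thus, as $\delta\to0$, the matrices $E_Q(x)$ stay bounded and tend to $x$ entrywise in $2$-norm, hence $\sigma$-weakly. So $f_0(E_Q(x))\to f_0(x)$. $\blacksquare$

**Remark 7.** Applying a bounded homomorphism $u\colon M\to B(H)$ to the factorizations given by Proposition 6 yields the inequality $\|u\|_{cb}\le\|u\|^3$ of [C2]. In the same way, the Leibniz rule gives $\|\partial\|_{cb}\le3\|\partial\|$ for every bounded derivation $\partial\colon M\to B(H)$ relative to a $*$-representation of $M$ on $H$.

&nbsp;
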